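\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dt}{\Delta t}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Cubature on Wiener space: optimal rates on path space}
\author{Claude}
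\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer and Friz showed that iterated cubature on Wiener space converges in law
on path space, along arbitrary meshes. Their theorem gives no rate and does not
distinguish between formulas of different orders.

We couple a cubature scheme of order $m$ with the diffusion so that the two
trajectories differ, in the Sobolev norm of order $-\rho$, by at most a
constant times the mesh size to the power $\min\{\rho+1/2,(m-1)/2\}$. At
$\rho=m/2-1$ there is an additional square root of a logarithm. This holds for
all $\rho\ge0$, all meshes and all smooth vector fields that are bounded with
their derivatives, and we prove matching lower bounds. In particular, cubature
keeps its full order for Lipschitz functionals of sufficiently averaged paths.
The same coupling gives a quantitative Donsker theorem for the signature, level
by level.
\end{abstract}

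\maketitle

\section{Introduction}

A cubature formula of order $m$, in the sense of Kusuoka~\cite{kus} and Lyons
and Victoir~\cite{LV}, is a random path of bounded variation whose iterated
integrals up to order $m$ have the Brownian expectations. If a stochastic
differential equation is driven by a concatenation of such paths along a mesh
$\cD$, then smooth European payoffs are priced with an error of order
$\abs{\cD}^{(m-1)/2}$. For payoffs that depend on the whole trajectory, Bayer
and Friz~\cite{BF} established convergence by means of a Donsker theorem in
rough path topology. Their proof uses the moment conditions of order two only.
It leaves open how fast the laws on path space converge, and whether a formula
of high order does better there than a simple random walk.

The answer depends on how finely a functional resolves time. Within a single
step, a path of bounded variation cannot imitate Brownian motion, so no formula
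achieves an order above $1/2$ in the uniform norm. We show that this local
discrepancy can be made to oscillate. Each integration in time then gains a
full power of the mesh size, until the order $(m-1)/2$ of the formula is
reached. This determines the rate of convergence in the Wasserstein distance of
every Sobolev norm of non-positive order. The formula may be finitely
supported, and the vector fields need not satisfy an ellipticity, H\"ormander
or UFG condition.

The proof exchanges the cubature steps for Brownian motion one at a time. After
each exchange we adjust the Brownian future so that the signatures of the two
paths meet again. The adjustment is spread over time windows of geometrically
growing length. On a window $L$ times as long as the step it has relative size
$L^{-(m+1)/2}$, and it leaves the signature of the window unchanged up to a
high level. Once a window has passed, a differential equation has almost no
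memory of what was done inside it. The only non-degeneracy needed is that of
the Brownian signature.

Donsker's theorem for rough paths goes back to Breuillard, Friz and
Huesmann~\cite{BFH}; Chevyrev~\cite{Che} treats random walks with general
L\'evy limits in $p$-variation. Friz and Kifer~\cite{FK} and Kifer~\cite{Kif}
obtain couplings of signatures with a small polynomial rate, allowing dependent
increments. For the walk itself there are the approximation of Koml\'os, Major
and Tusn\'ady~\cite{KMT}, with uniform error $n^{-1/2}\log n$, and the
Wasserstein bounds of Coutin and Decreusefond~\cite{CD} in Sobolev norms of
positive order. Closest to our aim are the couplings of Davie~\cite{Dav1,Dav2}
and of Flint and Lyons~\cite{FL}. They concern particular schemes built from
Gaussian variables and compare the solutions at the mesh points. The order is
one in~\cite{Dav1}, under a bracket condition, and arbitrarily close to one
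in~\cite{FL}, without it; higher orders are treated in~\cite{Dav2} for
non-degenerate diffusion matrices. These results do not give the order
$(m-1)/2$ on path space for a general cubature formula.

Several of our tools are classical. The exchange of steps is Lindeberg's
method, and the dyadic organization of a coupling comes from~\cite{KMT}.
Geometrically growing windows were used to couple Brownian motions on the
Heisenberg group in~\cite{BGM}. We move one density to another by Moser's
method~\cite{Mos}, justified through the superposition principle of Ambrosio
and Trevisan~\cite{AT}, and we use Goldstein's maximal coupling~\cite{Gol}. We
refer to~\cite{FH,FV} for rough paths and to~\cite{Nua} for Malliavin calculus.

\section{Cubature on Wiener space and its iteration}
\label{sec:setting}

Let $(B^1,\dots,B^d)$ be a standard Brownian motion, and write
$B=(B^0,\dots,B^d)$ with $B^0_t=t$. A word $w=(i_1,\dots,i_k)$ in the letters
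$0,\dots,d$ has length $\abs w=k$ and weight $\norm w=k+\#\{j:i_j=0\}$. The
signature $S_N(\omega)_{s,t}$ of a path $\omega$ in $\R^{1+d}$ is the element
of the tensor algebra over $e_0,\dots,e_d$, truncated at length $N$, with
coefficients
\[
 S_N(\omega)^w_{s,t}=\int_{s<s_1<\dots<s_k<t}\circ\, d\omega^{i_1}_{s_1}\cdots
 \circ d\omega^{i_k}_{s_k}.
\]
The integrals are of Stratonovich or Stieltjes type, as appropriate. The
signature lies in the group $\exp\fg$, where $\fg$ is the free step-$N$
nilpotent Lie algebra over $e_0,\dots,e_d$. We write the tensor product by
juxtaposition, so that Chen's identity reads
$S_N(\omega)_{0,t}=S_N(\omega)_{0,s}S_N(\omega)_{s,t}$. The dilation
$\delta_\lambda$ is the automorphism that multiplies the coefficient of $w$ by
$\lambda^{\norm w}$.

A \emph{cubature formula of order $m\ge2$} is a random continuous path
$W:[0,1]\to\R^{1+d}$ of bounded variation, with $W_0=0$, such that
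\begin{equation}\label{eq:cub}
 E\big[S_m(W)^w_{0,1}\big]=E\big[S_m(B)^w_{0,1}\big]
 \qquad\text{whenever }\norm w\le m .
\end{equation}
Its clock $W^0=h$ is a deterministic, non-decreasing Lipschitz function with
$h(1)=1$. The usual choice is $h(t)=t$. For $m=2$, condition~\eqref{eq:cub}
restricts only $(W^1,\dots,W^d)$.

\begin{example}\label{ex:formulas}
The path $W_t=(t,t\xi^1,\dots,t\xi^d)$ has order $3$ if the $\xi^i$ are
independent random signs or independent standard normal variables. Finitely
supported formulas of order $5$ are constructed in~\cite{LV}. The formula of
Ninomiya and Victoir~\cite{NV} has order $5$, and its clock stops while the
other components move. Its normal variables may be replaced by variables taking
the values $0,\pm\sqrt3$ with probabilities $2/3,1/6,1/6$.
\end{example}

A \emph{cubature step of length $\Delta$} is a copy of the path
$(\Delta h(t/\Delta),\sqrt\Delta\, W^1_{t/\Delta},\dots,
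\sqrt\Delta\, W^d_{t/\Delta})$, $0\le t\le\Delta$. For a mesh
$\cD=\{0=t_0<\dots<t_n=1\}$ put $\dt_k=t_k-t_{k-1}$ and
$\abs\cD=\max_k\dt_k$. Let $W^\cD$ be the concatenation of independent steps
of lengths $\dt_1,\dots,\dt_n$.

Throughout, $V_0,\dots,V_d$ are vector fields on a Euclidean space which are
bounded together with all their derivatives. We compare the solutions of
\begin{equation}\label{eq:sde}
 dX_t=\sum_{i=0}^dV_i(X_t)\circ dB^i_t,\qquad
 dX^\cD_t=\sum_{i=0}^dV_i(X^\cD_t)\,dW^{\cD,i}_t,\qquad X_0=X^\cD_0=x_0 .
\end{equation}
Time averages of the scheme have to be taken with its own clock. We therefore
set $\bar X^\cD_t=X^\cD_{\sigma(t)}$, where $\sigma(t)=t$ for $t\in\cD$ and
$\sigma(t)=\min\{s:W^{\cD,0}_s=t\}$ otherwise. If $h(t)=t$, then
$\bar X^\cD=X^\cD$.

Let $\mathbf W^\cD$ and $\mathbf B$ be the step-$2$ lifts of the components
$1,\dots,d$ of $W^\cD$ and $B$. The result that we shall sharpen is the
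following.

\begin{proposition}[{\cite[Theorem 3.3]{BF}}]\label{prop:BF}
Let $W$ be an absolutely continuous cubature formula of order $m\ge2$ such that
$\int_0^1|\dot W_t|^2dt$ has moments of all orders. Then $\mathbf W^\cD$
converges in law to $\mathbf B$ as $\abs\cD\to0$, in the $\alpha$-H\"older
rough path topology, for every $\alpha<1/2$.
\end{proposition}

\section{The main result}
\label{sec:main}

We need less regularity than Proposition~\ref{prop:BF} does. The following
assumption is in force from now on.

\begin{assumption}\label{ass}
The length $\int_0^1\abs{dW_t}$ has moments of all orders.
\end{assumption}

For a path $f$ on $[0,1]$ let $I^0f=f$ and
\[
 I^\rho f_t=\frac1{\Gamma(\rho)}\int_0^t(t-s)^{\rho-1}f_s\,ds\quad(\rho>0),
 \qquad
 \norm f_{-\rho,q}=\Big(\int_0^1\abs{I^\rho f_t}^qdt\Big)^{1/q}.
\]
The latter is our Sobolev norm of order $-\rho$. The $L^q$ norm of a random
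variable is written $\norm\cdot_q$. The global and local errors will be
expressed through
\[
 \phi_\rho(x)=\begin{cases}
 x^{\rho+1/2},&\rho<m/2-1,\\
 x^{(m-1)/2}\sqrt{\log(2/x)},&\rho=m/2-1,\\
 x^{(m-1)/2},&\rho>m/2-1,
 \end{cases}
\]
and
\[
 \cE_\rho(t)=\sum_{k:\,t_{k-1}<t}\dt_k^{(m+1)/2}\,
 \big((t\vee t_k)-t_{k-1}\big)^{\rho-m/2}.
\]

\begin{theorem}\label{thm:main}
Let $W$ be a cubature formula of order $m\ge2$, and let $2\le q<\infty$ and
$N\ge1$. For every mesh $\cD$ there is a coupling of $W^\cD$ and $B$ under
which the following hold simultaneously for all systems~\eqref{eq:sde}, all
$\rho\ge0$ and all $t\in[0,1]$.
\begin{enumerate}
\item[(i)] $\big(E\|\bar X^\cD-X\|_{-\rho,q}^q\big)^{1/q}
 \le C\phi_\rho(\abs\cD)$.
\item[(ii)] $\|I^\rho(\bar X^\cD-X)_t\|_q\le C\cE_\rho(t)$.
\item[(iii)] For every word $w$ with $1\le\abs w\le N$,
\[
 \Big\|\big(S_N(B)_{0,t}^{-1}\,S_N(W^\cD)_{0,t}\big)^w\Big\|_q
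 \le C\abs\cD^{\min\{\norm w,\,m-1\}/2},
\]
with an additional factor $\log(2/\abs\cD)$ if $\norm w=m-1$.
\end{enumerate}
The constants depend on $W$, $q$, $N$, $\rho$ and the vector fields, but not on
$\cD$, $t$ or $x_0$.
\end{theorem}

None of the three cases of $\phi_\rho$ can be improved. Let
$\mathcal W_\rho(n)$ be the infimum of the left-hand side of (i) over all
couplings, for $q=2$ and the uniform mesh with $n$ steps. This is the
Wasserstein distance between the two laws on path space. A lower bound for
$q=2$ is also one for larger $q$.

\begin{theorem}\label{thm:lower}
Let $W$ have order $m\ge2$ and let $\rho\ge0$. The following bounds hold with
some $c>0$ for all large $n$.
\begin{enumerate}
\item[(a)] For the equation $X=B^1$ we have
 $\mathcal W_\rho(n)\ge cn^{-\rho-1/2}$.
\item[(b)] If $W$ does not have order $m+1$, there is a system~\eqref{eq:sde}
 with $\mathcal W_\rho(n)\ge cn^{-(m-1)/2}$.
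\item[(c)] If $E[(W^1_1)^{m+1}]\ne E[(B^1_1)^{m+1}]$, then
 $\mathcal W_\rho(n)\ge c\phi_\rho(1/n)$ for $X=B^1$.
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem~\ref{thm:main}(i) is optimal for every formula of
exact order $m$. Part (c), which includes the logarithm, applies for instance
to the random signs and to the discrete Ninomiya--Victoir formula of
Example~\ref{ex:formulas}.

Already for $m=2$, part (iii) of Theorem~\ref{thm:main} gives
Proposition~\ref{prop:BF} with a rate. Let $\varrho_\alpha$ denote the
inhomogeneous $\alpha$-H\"older rough path metric~\cite{FH}.

\begin{corollary}\label{cor:rough}
Let $W$ be as in Proposition~\ref{prop:BF}, and let $1/3<\alpha<1/2$,
$0<\kappa<1/2-\alpha$ and $p<\infty$. For every mesh there is a coupling with
$\|\varrho_\alpha(\mathbf W^\cD,\mathbf B)\|_p\le C\abs\cD^\kappa$.
\end{corollary}

The benefit of a large $m$ appears for payoffs that involve averaging.

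\begin{corollary}\label{cor:prices}
Let $F$ be a functional of the path such that
$\abs{F(f)-F(g)}\le L\sup_t\abs{I^\rho(f-g)_t}$ for some $\rho>m/2-1$. Then,
for every mesh,
\[
 \big|E[F(\bar X^\cD)]-E[F(X)]\big|\le CL\abs\cD^{(m-1)/2}.
\]
\end{corollary}

\begin{proof}
Choose $\rho'\in(m/2-1,\rho)$ and $q\ge2$ with $(\rho-\rho')q>1$. Since
$I^\rho=I^{\rho-\rho'}I^{\rho'}$, H\"older's inequality gives
$\sup_t\abs{I^\rho f_t}\le C\norm f_{-\rho',q}$. Now use
Theorem~\ref{thm:main}(i).
\end{proof}

\begin{example}
Let $r>m/2-1$ be an integer, and let $K$ be smooth with $K^{(i)}(0)=0$ for
$0\le i\le r-2$. The running average $(K*f)_t=\int_0^tK(t-s)f_s\,ds$ satisfies
$K*f=K^{(r-1)}(0)I^rf+K^{(r)}*I^rf$. Corollary~\ref{cor:prices} therefore
covers every payoff that is a Lipschitz function of $K*X$ in the uniform norm,
such as a lookback option on the average. For $m=3$ one may take $K=1$. For
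$m=5$ it suffices that $K(0)=0$.
\end{example}

\begin{remark}
The quantity $\cE_0(1)$ is at most the familiar expression in the weak error
bound for Lipschitz European payoffs under the UFG condition, see~\cite{LV,CL}.
In (ii) it bounds a strong error, and one coupling serves all times. The
coupling depends on $q$ and $N$, and its construction anticipates the future;
it serves to compare laws and is not part of the algorithm. We make no claim of
optimality for the individual coefficients in (iii).
\end{remark}

\section{Exchanging one cubature step for Brownian motion}
\label{sec:one}

In this section we fix $q\ge2$ and integers $N\ge2m$ and $M\ge2q(m+1)$. Paths
are defined on $[0,\infty)$, and we abbreviate $S_{s,t}=S_N(\omega)_{s,t}$ and
$S_t=S_{0,t}$. Let $P$ be the law of $B$ and $H=L^2([0,\infty),\R^d)$. We write
$D$ for the Malliavin derivative, $D^*$ for its adjoint, and
$D_uF=\langle DF,u\rangle_H$. The spaces $\DD^\infty$ and $\DD^\infty(H)$ of
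smooth functionals and fields are stable under multiplication by elements of
$\DD^\infty$, and $D$ and $D^*$ map them into each other.

Let $\fg_0$ be the ideal generated by $e_1,\dots,e_d$, so that
$\fg=\R e_0\oplus\fg_0$. Choose a basis $(v_i)$ of $\fg_0$ with
$\delta_\lambda v_i=\lambda^{\nu_i}v_i$. Give the $i$-th coordinate the weight
$\nu_i$, and let $\cP_k$ be the space of polynomials on $\fg_0$ of weighted
degree at most $k$. The right-invariant vector fields
\[
 R_if(z)=\frac{d}{ds}\Big|_{s=0}f\big(\log(\exp(sv_i)\exp z)\big)
\]
form a frame, and $R_i$ lowers the degree of a homogeneous polynomial by
$\nu_i$. For $\bi=(i_1,\dots,i_k)$ put $R_\bi=R_{i_k}\cdots R_{i_1}$ and
$\nu(\bi)=\nu_{i_1}+\dots+\nu_{i_k}$. For a path with $\omega^0_1=1$ define
$Z\in\fg_0$ by
\[
 S_1=\exp(Z)\exp(e_0).
\]
The $i$-th coordinate of $Z$ is a polynomial of weight at most $\nu_i$ in the
coefficients of $S_1$. By the shuffle identity, $f(Z)$ is therefore a linear
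combination of the $S_1^w$ with $\norm w\le m$ whenever $f\in\cP_m$.

\begin{lemma}\label{lem:nondeg}
Under $P$, the coordinates of $Z$ and the entries of the inverse of its
Malliavin matrix $\mathcal M$ belong to $\DD^\infty$. Moreover, $Z$ has a
density $\mathsf p$ in the Schwartz class.
\end{lemma}

\begin{proof}
We use H\"ormander's theorem in the following form, see
\cite[Assumption 4.2, Lemma 4.7, Theorem 4.8]{Hai}. Suppose that the vector
fields of an equation satisfy the parabolic bracket condition and have
derivatives of polynomial growth. Suppose also that the solution, the
derivatives of the flow and the inverse Jacobian have running suprema with
moments of all orders. Then the inverse Malliavin matrix of the solution has
moments of all orders.

The process $Z'_t=\log(\exp(-te_0)S_t)$ solves an equation on $\fg_0$ with the
linear drift $-\ad_{e_0}$, whose diffusion fields are the left-invariant fields
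of $e_1,\dots,e_d$. The bracket of the drift with the left-invariant field of
$v$ is, up to sign, the left-invariant field of $[e_0,v]$. So the bracket
condition holds by the definition of $\fg_0$. The flow
$z\mapsto\log(\exp(-te_0)\exp(z)S_t)$ and its inverse are polynomial in $z$ and
$S_t$, which gives the moment conditions. Finally, $Z=e^{\ad_{e_0}}Z'_1$ is an
invertible linear image of $Z_1'$. The assertion on the density
is~\cite[Proposition 2.1.5]{Nua}.
\end{proof}

The next lemma is the heart of the construction. It writes the weights of
integration by parts as divergences of fields which preserve the signatures of
longer and longer windows.

\begin{lemma}\label{lem:div}
For each non-empty $\bi$ there is $\Theta_\bi\in\DD^\infty$, depending only on
the path up to time $1$, such that
\begin{equation}\label{eq:ibp}
 E_P[\Theta_\bi f(Z)]=E_P[(R_\bi f)(Z)]\qquad\text{for all polynomials }f.
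\end{equation}
For every $J\ge1$ it can be written as $\Theta_\bi=D^*(u_1+\dots+u_J)$, where
$u_j\in\DD^\infty(H)$ vanishes outside $[0,2^j]$ and
\[
 \big\|\abs{u_j}_H\big\|_p\le C_p2^{-j\nu(\bi)/2}\quad(p<\infty),\qquad
 D_{u_j}S_{2^j}=0\quad(j<J).
\]
The constants do not depend on $j$ or $J$.
\end{lemma}

\begin{proof}
Put $b_i=\sum_{k,l}(R_iz_k)(Z)\,(\mathcal M^{-1})_{kl}\,DZ_l$, where the $z_k$
are the coordinate functions. This smooth field vanishes outside $[0,1]$ and
satisfies $D_{b_i}f(Z)=(R_if)(Z)$. In particular, $D_{b_i}S_1=v_iS_1$.

For $T>0$ let $\omega^T_t=T^{-1/2}\omega_{Tt}$ in the Brownian components, and
define
\[
 (\mathsf S_TF)(\omega)=F(\omega^T),\qquad
 (\mathsf S_Tu)(\omega)(t)=T^{-1/2}u(\omega^T)(t/T).
\]
These operators preserve all $L^p$ norms and commute with $D$ and $D^*$. The
field $b_i^T=T^{-\nu_i/2}\mathsf S_Tb_i$ vanishes outside $[0,T]$. From
$S_T=\delta_{\sqrt T}\mathsf S_TS_1$ and Chen's identity we get
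\begin{equation}\label{eq:lift}
 D_{b_i^T}S_t=v_iS_t\qquad(t\ge T).
\end{equation}
Write $b^*G=D^*(Gb)$ for the adjoint of $D_b$, and set
\[
 \Theta^T_\bi=(b^T_{i_1})^*\cdots(b^T_{i_k})^*1
 =T^{-\nu(\bi)/2}\mathsf S_T\Theta_\bi^1,\qquad\Theta_\bi=\Theta^1_\bi .
\]
Repeated integration by parts gives~\eqref{eq:ibp}.

Let $\cV$ be the $\DD^\infty$-module of all $u\in\DD^\infty(H)$ that vanish
outside $[0,2]$ and satisfy $D_uS_2=0$. By~\eqref{eq:lift}, it contains
$b_i^1-b_i^2$. We claim that $b^*$ maps $D^*\cV$ into itself for $b=b_i^2$. Let
$u\in\cV$ and put $[u,b]=D_ub-D_bu$. The second Malliavin derivative is
symmetric, so $D_uD_b-D_bD_u=D_{[u,b]}$. Hence
\[
 D_{[u,b]}S_2=D_u(v_iS_2)-D_b(0)=0,
\]
and $[u,b]\in\cV$. For $F\in\DD^\infty$,
\[
 E_P[F\,b^*D^*u]=E_P[D_uD_bF]=E_P\big[(D^*b)D_uF+D_{[u,b]}F\big].
\]
Thus $b^*D^*u=D^*\big((D^*b)u+[u,b]\big)$, which proves the claim.

For $\bi=(i,\bi')$, with $\Theta^T_\emptyset=1$, we have
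\[
 \Theta^1_\bi-\Theta^2_\bi=D^*\big(\Theta^1_{\bi'}(b_i^1-b_i^2)\big)
 +(b_i^2)^*\big(\Theta^1_{\bi'}-\Theta^2_{\bi'}\big).
\]
By induction, $\Theta^1_\bi-\Theta^2_\bi=D^*u$ for some $u\in\cV$. With
$T=2^{j-1}$, define $u_j=T^{-\nu(\bi)/2}\mathsf S_Tu$ if $j<J$, and
$u_j=T^{-\nu(\bi)/2}\mathsf S_T(\Theta^1_{\bi'}b_i)$ if $j=J$. Then $D^*u_j$
equals $\Theta_\bi^T-\Theta_\bi^{2T}$ in the first case and $\Theta^T_\bi$ in
the second. The sum telescopes, and the other properties follow by scaling.
\end{proof}

We shall use two kinds of couplings. The first, which we call \emph{transport},
moves the paths along a given field.

\begin{lemma}\label{lem:transport}
Let $\gamma_0,\gamma_1\ge1/2$ be probability densities in $L^2(P)$ with
$\gamma_1-\gamma_0=D^*u$, where $u\in\DD^\infty(H)$. Put
$\gamma_\theta=(1-\theta)\gamma_0+\theta\gamma_1$. There is a jointly
measurable family of random paths $\omega(\theta)$ with laws $\gamma_\theta P$,
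$0\le\theta\le1$, such that for each $F\in\DD^{1,2}$ and each $\theta$, almost
surely,
\begin{equation}\label{eq:chain}
 F(\omega(\theta))=F(\omega(0))+\int_0^\theta
 \frac{D_uF}{\gamma_\vartheta}(\omega(\vartheta))\,d\vartheta .
\end{equation}
Moreover, $\|(G/\gamma_\theta)(\omega(\theta))\|_p\le2\norm G_{L^p(P)}$ for all
$G$ and $p\ge1$.
\end{lemma}

\begin{proof}
The superposition principle~\cite[Theorem 7.1]{AT} concerns a weakly continuous
curve $(\mu_\theta)$ of probability measures on $\R^\infty$ and a Borel field
$c_\theta$ whose coordinates are integrable for $\mu_\theta\,d\theta$. It says
that if $\frac d{d\theta}\int F\,d\mu_\theta=\int\nabla F\cdot
c_\theta\,d\mu_\theta$ for smooth cylindrical $F$, then the $\mu_\theta$ are
the marginals of a random integral curve of $c$.

Identify Wiener space with $\R^\infty$ through an orthonormal basis of $H$, and
take $\mu_\theta=\gamma_\theta P$ and $c_\theta=u/\gamma_\theta$. The required
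equation is the duality $E_P[FD^*u]=E_P[D_uF]$. The chain rule now
gives~\eqref{eq:chain} for cylindrical $F$. The last assertion follows from
$E_P[\abs G^p\gamma_\theta^{1-p}]\le2^{p-1}E_P\abs G^p$. Together with
$\gamma_\theta\in L^2(P)$, it shows that every term of~\eqref{eq:chain} is
continuous from $\DD^{1,2}$ to $L^1$. So the identity extends by density.
\end{proof}

The second coupling, which we call \emph{merging}, may change the path
substantially, but rarely for long.

\begin{lemma}\label{lem:merge}
Consider two laws of paths under each of which $\omega_1^0=1$, the variable $Z$
has moments of all orders, and the increments after time $1$ form an
independent copy of $B$. Suppose that they give the same expectation to $f(Z)$
for all $f\in\cP_M$. Then there is a coupling $(\omega,\omega')$ with a random
time $\tau\in\{1,2,4,\dots\}\cup\{\infty\}$ such that $S_t=S'_t$ for all
$t\ge\tau$, and
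\[
 \operatorname{Prob}(\tau\ge s)\le Cs^{-M/2}\qquad(s\ge1).
\]
\end{lemma}

\begin{proof}
Let $T\ge2$ and $\lambda=(T-1)^{-1/2}$, and put $Z'=e^{-\ad_{e_0}}Z$. This
linear substitution preserves $\cP_M$, so the expectations of $f(Z')$ also
agree for $f\in\cP_M$. Under either law,
\[
 \delta_\lambda\big(\exp(-e_0)S_T\big)
 =\exp(\delta_\lambda Z')\exp(\tilde Z)\exp(e_0),
\]
where $\tilde Z$ is independent of $Z'$ and has density $\mathsf p$. Lebesgue
measure on $\fg_0$ is invariant under group translations. Hence, after a fixed
bijection, $S_T$ has the density
\[
 z\mapsto E\Big[\mathsf p\big(\log(\exp(-\delta_\lambda Z')\exp z)\big)\Big].
\]
Expand the integrand in $\lambda$ around $0$ to order $M$. The coefficients are
elements of $\cP_M$ evaluated at $Z'$, so they contribute equally under the two
laws. Since $\mathsf p$ is a Schwartz function and the group law is polynomial,
the $L^1(dz)$ norm of the derivative of order $M+1$ is bounded by a polynomial
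in $\abs{Z'}$, uniformly for $\lambda\in[0,1]$. The two laws of $S_T$ are
therefore within $CT^{-(M+1)/2}$ in total variation. By the independence of the
later increments, so are the two laws of $(S_t)_{t\ge T}$.

By Goldstein's theorem (\cite{Gol}, see also~\cite[Chapter 4]{Tho}), two random
sequences in a Polish space can be coupled so that, for all $j$ at once, the
probability that they differ somewhere from index $j$ on is the total variation
distance between the laws of these tails. Apply this to the sequence of
segments $(S_{2^jt})_{1\le t\le2}$, $j\ge0$, and complete the paths according
to their conditional laws.
\end{proof}

Let $Q_\varepsilon$ be the law of a cubature step of length $\varepsilon<1$
followed by an independent copy of $B$. We join $P$ to $Q_\varepsilon$ through
two intermediate laws.

\begin{lemma}\label{lem:inter}
There are $\varepsilon\in(0,1)$ and probability densities
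$\gamma_0,\gamma_1\ge1/2$ in $L^2(P)$, depending only on the path up to time
$1$, with the following properties. The difference $\gamma_1-\gamma_0$ is a
linear combination of the $\Theta_\bi$ with $\nu(\bi)\ge m+1$, and both pairs
$(P,\gamma_0P)$ and $(\gamma_1P,Q_\varepsilon)$ satisfy the hypotheses of
Lemma~\ref{lem:merge}.
\end{lemma}

\begin{proof}
Consider the linear forms $f\mapsto E_P[\Theta_\bi f(Z)]$ on $\cP_M$, for
$m<\nu(\bi)\le M$. They vanish on $\cP_m$ by~\eqref{eq:ibp}. If $f$ has
weighted degree $k>m$, then $R_\bi f$ is a non-zero constant for some $\bi$
with $\nu(\bi)=k$. Indeed, start with the top homogeneous part of $f$ and keep
applying a field $R_i$ which does not annihilate the current polynomial. The
common kernel of our forms is thus $\cP_m$. Hence they span the space of all
forms on $\cP_M$ that vanish on $\cP_m$.

The form $f\mapsto E_{Q_\varepsilon}f(Z)-E_Pf(Z)$ belongs to this space,
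by~\eqref{eq:cub}, Chen's identity and independence. By Assumption~\ref{ass} it
tends to zero with $\varepsilon$. It therefore equals
$f\mapsto E_P[\Theta f(Z)]$ for a linear combination $\Theta$ of the above
$\Theta_\bi$, where $\norm\Theta_2\to0$ as $\varepsilon\to0$.

Since $Z$ has a density, every linear form on $\cP_M$ can be written as
$f\mapsto E_P[\chi(Z)f(Z)]$ with a bounded function $\chi$. As $\cP_M$ has
finite dimension, $\chi$ can be chosen to depend linearly on the form. For
small $\varepsilon$ we thus find $\chi$ with $\abs\chi\le1/2$ and
\[
 E_P\big[(\abs\Theta+\chi(Z))f(Z)\big]=0\qquad(f\in\cP_M).
\]
Take $\gamma_0=1+\abs\Theta+\chi(Z)$ and $\gamma_1=\gamma_0+\Theta$.
\end{proof}

Fix these $\varepsilon,\gamma_0,\gamma_1$. Given $\Delta\in(0,1]$, put
\[
 \ell=\Delta/\varepsilon,\qquad s_j=2^j\ell,\qquad
 \eta(t)=(\ell/t)^{(m+1)/2},
\]
and choose $J\ge1$ with $s_J\ge1$. Couple $P$ with $\gamma_0P$ by merging,
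$\gamma_0P$ with $\gamma_1P$ by transport along the field supplied by
Lemma~\ref{lem:div}, and $\gamma_1P$ with $Q_\varepsilon$ by merging. Then
apply the Brownian scaling that takes time $1$ to time $\ell$. The result is a
chain of four laws and three couplings, which leads from Brownian motion to a
cubature step of length $\Delta$ followed by Brownian motion. We call them the
\emph{elementary couplings} for $\Delta$.

After scaling, the merging times take the values $s_j$, $j\ge0$, or $\infty$.
By the choice of $M$,
\begin{equation}\label{eq:tau}
 \operatorname{Prob}(\tau\ge s)^{1/(2q)}\le C\eta(s)\qquad(s\ge\ell).
\end{equation}
The transport field is $u=u_1+\dots+u_J$, where $u_j$ vanishes outside
$[0,s_j]$ and
\begin{equation}\label{eq:u}
 \big\|\abs{u_j}_H\big\|_p\le C_p\eta(s_j),\qquad
 D_{u_j}S_{s_j}=0\quad\text{if }s_j<1 .
\end{equation}

\begin{proposition}\label{prop:one}
Let $(\omega,\omega')$ be one of the elementary couplings for $\Delta$. Let
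$\bar X,\bar X'$ be the solutions driven by these paths from a common point
$x$, a cubature step being read with its own clock, and put
$f=\bar X'-\bar X$. For $0<t\le1$, $\rho\ge0$ and $1\le\abs w\le N$,
\begin{align}
 \|(S_t^{-1}S'_t)^w\|_q&\le C\Delta^{(m+1)/2}(t\vee\Delta)^{(\norm w-m-1)/2},
 \label{eq:one-sig}\\
 \norm{I^\rho f_t}_q&\le C\Delta^{(m+1)/2}(t\vee\Delta)^{\rho-m/2}.
 \label{eq:one}
\end{align}
If $4\ell\le t\le t'\le\min\{2t,1\}$, then also
\begin{equation}\label{eq:one-inc}
 \norm{I^\rho f_{t'}-I^\rho f_t}_q
 \le C\Delta^{(m+1)/2}\,t^{\rho-(m+1)/2}(t'-t)^{1/2}.
\end{equation}
The constants do not depend on $\Delta$, $x$, $t$ or $t'$.
\end{proposition}

\begin{proof}
Below, $p<\infty$ is arbitrary. Moment bounds under $P$ carry over to the two
intermediate laws by the Cauchy--Schwarz inequality. On the cubature step we
estimate pathwise by the length. Thus, under each of the four laws,
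\begin{equation}\label{eq:apriori}
 \norm{S^w_t}_p+\|(S_t^{-1})^w\|_p\le C(t\vee\ell)^{\norm w/2},\qquad
 \|\bar X_t-x\|_p\le C(t\vee\ell)^{1/2}.
\end{equation}
This proves~\eqref{eq:one-sig} and~\eqref{eq:one} for $t\le4\ell$. From now on
$\ell\le t\le1$.

\emph{Step 1: the signature.} For merging, $S_t^{-1}S'_t=1$ unless $\tau>t$.
So~\eqref{eq:one-sig} follows from~\eqref{eq:tau}, \eqref{eq:apriori} and
H\"older's inequality.

For transport, put $A_\theta=(S_t^{-1}D_uS_t/\gamma_\theta)(\omega(\theta))$.
By~\eqref{eq:u} and Chen's identity, only the $u_j$ with $s_j\ge t$ contribute
to $D_uS_t$. Scaling gives $\|\abs{DS_t^w}_H\|_p\le Ct^{\norm w/2}$ under $P$,
and therefore $\norm{A^w_\theta}_p\le C\eta(t)t^{\norm w/2}$.
By~\eqref{eq:chain} and Fubini's theorem, $\theta\mapsto S_t(\omega(\theta))$
has an absolutely continuous modification $\Sigma$ with
$\dot\Sigma_\theta=\Sigma_\theta A_\theta$. As $A_\theta$ has no constant term,
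\[
 S_t^{-1}S_t'=1+\sum_{k=1}^N\int_{0<\theta_1<\dots<\theta_k<1}
 A_{\theta_1}\cdots A_{\theta_k}\,d\theta_1\cdots d\theta_k .
\]
H\"older's inequality and $\eta(t)\le1$ give~\eqref{eq:one-sig}.

\emph{Step 2: Taylor expansion.} Extend the equation by
\[
 Y^0=X-x,\qquad dY^r=Y^{r-1}d\omega^0,\quad Y^r_0=0\qquad(1\le r\le m).
\]
A change of variables shows that $Y^r_s=I^r(\bar X-x)_s$ for $s\ge\ell$.
Iterating the chain rule gives $Y_s=\Psi(S_s)+\cR_s$, where $\Psi$ is a linear
map depending on $x$ and
\[
 \cR_s=\sum_{w=(i_0,\dots,i_N)}\int_{0<r_0<\dots<r_N<s}
 U_w(X_{r_0})\circ d\omega^{i_0}_{r_0}\cdots\circ d\omega^{i_N}_{r_N}.
\]
Because $N\ge m$, the integrands $U_w$ depend on $X$ alone and are bounded with
all their derivatives. For $\ell\le s\le1$ we have
\begin{equation}\label{eq:rem}
 \norm{\cR_s}_p\le Cs^{(N+1)/2}\ \text{ under all four laws},\qquad
 \big\|\abs{D\cR_s}_H\big\|_p\le Cs^{(N+1)/2}\ \text{ under }P.
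\end{equation}
Under $P$ these are the usual remainder estimates: in It\^o form, each
stochastic integration gains $s^{1/2}$ and each time integration gains $s$ in
the norm of $\DD^{1,p}$. For the law with a cubature step, split the iterated
integral at time $\Delta$. A $k$-fold inner integral over $[0,\Delta]$ is
$O(\Delta^{k/2})$ in $L^p$ by Assumption~\ref{ass}, and the remaining
integrations are Brownian.

\emph{Step 3: integer $\rho$.} Let $F$ and its size $a$ be either
\[
 F=Y^r_t,\quad a=t^{r+1/2}\quad(0\le r\le m),\qquad\text{or}\qquad
 F=Y^0_{t'}-Y^0_t,\quad a=(t'-t)^{1/2}\quad(t\le t'\le1).
\]
We claim that
\begin{equation}\label{eq:claim}
 \norm{F(\omega')-F(\omega)}_q\le Ca\,\eta(t).
\end{equation}
We have $\norm F_p\le Ca$ under all four laws, and $\|\abs{DF}_H\|_p\le Ca$
under $P$. For $\ell\le s\le t$ write $F=F_s(Y_s)$, where the random function
$F_s$ is given by the stochastic flow after time $s$ and is independent of the
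path up to $s$. The It\^o coefficients of the extended equation have bounded
derivatives. Hence $\sup_y\norm{\nabla F_s(y)}_p$ is at most $C$ for the first
choice of $F$, and at most $C(t'-t)^{1/2}$ for the second. In both cases it is
at most $Ca'$, where $a'=a\,t^{-m-1/2}$.

Consider merging. On the event $\{\tau=s\}$, where $s=s_j\le t$, the two paths
have the same signature at time $s$ and the same increments afterwards. So
$F_s(\Psi(S_s))$ takes the same value for both. Under either marginal law,
conditioning on the path up to $s$ and using~\eqref{eq:rem} gives
\[
 \norm{F-F_s(\Psi(S_s))}_{2q}\le Ca's^{(N+1)/2}.
\]
Split according to the value of $\tau$, and apply H\"older's inequality
and~\eqref{eq:tau}. This yields
\begin{equation}\label{eq:sum}
 \norm{F(\omega')-F(\omega)}_q\le Ca\,\eta(t)
 +Ca'\sum_{j:\,s_j\le t}\eta(s_j)s_j^{(N+1)/2}.
\end{equation}
For transport, \eqref{eq:u} shows that $D_{u_j}\Psi(S_{s_j})=0$ if $s_j<t$.
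Hence
\[
 D_uF=\sum_{j:\,s_j\ge t}D_{u_j}F
 +\sum_{j:\,s_j<t}\nabla F_{s_j}(Y_{s_j})\,D_{u_j}\cR_{s_j}.
\]
By Lemma~\ref{lem:transport}, the left-hand side of~\eqref{eq:sum} is at most
$2\norm{D_uF}_{L^q(P)}$. So~\eqref{eq:sum} again holds, by~\eqref{eq:u}
and~\eqref{eq:rem}.

The terms of the sum in~\eqref{eq:sum} increase geometrically. Since $N\ge2m$,
the sum is at most $C\eta(t)t^{(N+1)/2}\le C\eta(t)t^{m+1/2}$. This
proves~\eqref{eq:claim}. We obtain~\eqref{eq:one} for $\rho=0,1,\dots,m$,
and~\eqref{eq:one-inc} for $\rho=0$ and all $\ell\le t\le t'\le1$.

\emph{Step 4: arbitrary $\rho>0$.} Let $t\ge4\ell$. Choose a smooth function
$\chi$ equal to $1$ on $[0,t/4]$ and to $0$ on $[t/2,\infty)$, with
$|\chi^{(i)}|\le C_it^{-i}$. For $t\le t'\le2t$, integration by parts gives
\[
 I^\rho(\chi f)_{t'}=\frac{(-1)^m}{\Gamma(\rho)}\int_0^{t/2}
 \partial_s^m\big[\chi(s)(t'-s)^{\rho-1}\big]\,I^mf_s\,ds .
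\]
Here $\norm{I^mf_s}_q\le C\Delta^{(m+1)/2}t^{m/2}$. So the expression is
$O(\Delta^{(m+1)/2}t^{\rho-m/2})$ in $L^q$, and its derivative in $t'$ obeys
the same bound with an extra factor $1/t$.

The function $(1-\chi)f$, extended by zero to negative times, vanishes before
$t/4\ge\ell$. By Step~3 it is bounded in $L^q$ by $C\Delta^{(m+1)/2}t^{-m/2}$,
and it is $1/2$-H\"older in $L^q$ with constant
$C\Delta^{(m+1)/2}t^{-(m+1)/2}$. Convolution with $s^{\rho-1}$ on $[0,2t]$
multiplies both bounds by $Ct^\rho$. Adding the two parts
proves~\eqref{eq:one} and~\eqref{eq:one-inc}.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $N\ge2m$, and we use Section~\ref{sec:one} with $Nq$ in place of
$q$. Let $\mu_k$ be the law of the path that consists of the first $k$ steps of
$W^\cD$ followed by an independent copy of $B$. We join $\mu_{k-1}$ to $\mu_k$
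by three couplings. In each of them, the two paths share their first $k-1$
cubature steps. They continue, independently of these steps, according to the
corresponding elementary coupling for $\dt_k$. The marginals of consecutive
couplings agree, so the gluing lemma realizes all $3n$ of them as the
consecutive pairs of one sequence of random paths. Let $B$ be the first of
these paths and $W^\cD$ the last, restricted to $[0,1]$. The construction does
not involve the vector fields, $x_0$, $\rho$ or $t$.

\emph{Proof of (ii).} We have $\bar X^\cD-X=\sum_kf^k$, where $f^k$ is the sum
of the three differences of solutions that belong to step $k$. It vanishes on
$[0,t_{k-1}]$. In each of the three couplings we condition on the common past
and use that Proposition~\ref{prop:one} is uniform in $x$. Thus
$f^k_{t_{k-1}+\,\cdot}$ satisfies~\eqref{eq:one} and~\eqref{eq:one-inc} with
$\Delta=\dt_k$. Summation over $k$ gives (ii).

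Next we estimate such sums. Fix $t$ and put $d_k=(t\vee t_k)-t_{k-1}$ for
$t_{k-1}<t$. Then $\dt_k\le d_k\wedge\abs\cD$. The intervals
$(d_k-\dt_k/2,d_k]\subset[d_k/2,d_k]$ are disjoint, apart possibly from the
last one. Consequently, for every real $\zeta$,
\begin{equation}\label{eq:riemann}
 \sum_{k:\,\lambda_1\le d_k\le\lambda_2}\dt_k^{(m+1)/2}d_k^{\,\zeta}
 \le C\int_{\lambda_1/2}^{\lambda_2}(s\wedge\abs\cD)^{(m-1)/2}s^{\zeta}\,ds .
\end{equation}
Taking $\lambda_1=0$, $\lambda_2=1$ and $\zeta=\rho-m/2$, we find
\begin{equation}\label{eq:E}
 \cE_\rho(t)\le C\abs\cD^{\min\{\rho+1/2,\,(m-1)/2\}},
\end{equation}
with an additional factor $\log(2/\abs\cD)$ if $\rho=m/2-1$.

\emph{Proof of (iii).} The element $S_N(B)_{0,t}^{-1}S_N(W^\cD)_{0,t}$ is the
ordered product of the $3n$ corresponding elements for consecutive paths. In
each factor the signature of the common past cancels, so~\eqref{eq:one-sig}
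applies. Expand the product and use H\"older's inequality. The $L^q$ norm of
the coefficient of $w$ is then at most
\[
 C\sum_{w=w_1\cdots w_l}\ \prod_{i=1}^l\cE_{(\norm{w_i}-1)/2}(t),
\]
where the sum runs over all factorizations into non-empty words. The term $l=1$
has the asserted size by~\eqref{eq:E}. Let $l\ge2$. If all $\norm{w_i}<m-1$,
the product is at most $C\abs\cD^{\norm w/2}$. Otherwise it is at most
$C\abs\cD^{m/2}\log^N(2/\abs\cD)\le C\abs\cD^{(m-1)/2}$.

\emph{Proof of (i).} For $\rho\ne m/2-1$ this follows from (ii)
and~\eqref{eq:E}. Let $\rho=m/2-1$, and put $g^k=I^\rho f^k$, $g=\sum_kg^k$ and
$\beta=\abs\cD^{(m-1)/2}$. We may assume $4\abs\cD\le\varepsilon$, since
otherwise the logarithm is bounded. Let $j_0$ be the largest integer with
$2^{-j_0}\ge4\abs\cD/\varepsilon$.

Consider a dyadic interval $A=[a,a+\lambda]\subset[0,1]$ with
$\lambda\ge2^{-j_0}$. Call step $k$ \emph{far} if $t_{k-1}\le a-\lambda$, and
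\emph{near} if $\abs{t_{k-1}-a}<\lambda$. The other $g^k$ vanish on $A$. For
$t\in A$, \eqref{eq:one-inc} and~\eqref{eq:riemann} give
\[
 \sum_{k\text{ far}}\|g^k_t-g^k_a\|_q\le C\lambda^{1/2}
 \sum_{k\text{ far}}\dt_k^{(m+1)/2}(a-t_{k-1})^{-3/2}\le C\beta .
\]
By~\eqref{eq:one} with $\rho+1=m/2$, the integral of $g^k$ over any interval is
$O(\dt_k^{(m+1)/2})$ in $L^q$. The near steps have total length at most
$3\lambda$. Hence the average of $\sum_{k\text{ near}}g^k$ over either half of
$A$ is $O(\beta)$ in $L^q$. If $\lambda=2^{-j_0}$, then~\eqref{eq:one}
and~\eqref{eq:riemann} even give
\[
 \sum_{k\text{ near}}\|g^k_t\|_q
 \le C\int_0^{3\lambda}(s\wedge\abs\cD)^{(m-1)/2}\frac{ds}s\le C\beta
 \qquad(t\in A).
\]
Let $\Pi_j$ denote averaging over the dyadic intervals of length $2^{-j}$. We
have shown that each of
\[
 \Pi_0g,\qquad(\Pi_{j+1}-\Pi_j)g\quad(0\le j<j_0),\qquad g-\Pi_{j_0}g
\]
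has norm at most $C\beta$ in $L^q(\Omega\times[0,1])$. For each fixed outcome,
these functions are martingale differences on $[0,1]$. Burkholder's inequality
in the time variable, followed by Minkowski's inequality in $L^{q/2}$, bounds
the norm of their sum $g$ by $C\beta\sqrt{j_0+2}$. This is (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
Choose $\beta\in(\alpha,1/2-\kappa)$; we may assume $1/p<\beta-\alpha$. Apply
Theorem~\ref{thm:main} with $N=2$ and $q=3p$, and put
$G_t=S_2(B)_{0,t}^{-1}S_2(W^\cD)_{0,t}$. The non-constant coefficients of $G_t$
are $O(\zeta)$ in $L^q$, where $\zeta=\abs\cD^{1/2}\log(2/\abs\cD)$. So are
those of $G_t^{-1}$, which arise by reversing words and changing signs. Since
$S_2(W^\cD)_{s,t}=G_s^{-1}S_2(B)_{s,t}G_t$, both levels of
$\mathbf W^\cD_{s,t}-\mathbf B_{s,t}$ are $O(\zeta)$ in $L^p$.

On the other hand, level $k\in\{1,2\}$ of each of the two increments is
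$O(\abs{t-s}^{k/2})$ in $L^p$, uniformly in the mesh, by
\cite[Proposition 4.3 and the proof of Theorem 3.3]{BF}. Interpolating, we see
that level $k$ of the difference is $O(\zeta^{1-2\beta}\abs{t-s}^{k\beta})$.
Kolmogorov's criterion for the distance of two rough
paths~\cite[Theorem 3.3]{FH} turns these bounds into
$\|\varrho_\alpha(\mathbf W^\cD,\mathbf B)\|_{p/2}\le C\zeta^{1-2\beta}
\le C\abs\cD^\kappa$. As $p$ is arbitrarily large, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\psi\in C_c^\infty(0,1)$ and $A=[a,a+\lambda]\subset[0,1]$ put
$\psi_A=\lambda^{-1/2}\psi((\cdot-a)/\lambda)$, and write
$\int\psi_A\,df=-\int\psi_A'f\,dt$. Let $r=\lfloor\rho\rfloor+1$. Integration
by parts and $I^r=I^{r-\rho}I^\rho$ give
\[
 \int\psi_A\,df=\lambda^{-1-\rho}\int_0^1\tilde\psi_A\,I^\rho f\,dt,\qquad
 \tilde\psi(t)=\frac{(-1)^{r+1}}{\Gamma(r-\rho)}
 \int_t^\infty(s-t)^{r-\rho-1}\psi^{(r+1)}(s)\,ds .
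\]
The Fourier transform of $\tilde\psi$ has modulus
$\abs\xi^{1+\rho}|\hat\psi(\xi)|$. It vanishes to positive order at the origin
and decays rapidly, so the dyadic dilates and translates of $\tilde\psi$
satisfy Bessel's inequality~\cite[Section 3.3.2]{Dau}. Consequently,
\begin{equation}\label{eq:bessel}
 \sum_A\abs A^{2+2\rho}\Big|\int\psi_A\,df\Big|^2\le C\norm f_{-\rho,2}^2,
\end{equation}
where $A$ runs over the intervals $[iL/n,(i+1)L/n]\subset[0,1]$ with
$L=1,2,4,\dots$

Let $X=B^1$ and let $A$ consist of $L$ steps. Then $\int\psi_A\,dX$ is centered
normal with variance $\int\psi^2$, while $\int\psi_A\,d\bar X^\cD$ has the law
of
\[
 \xi_L=L^{-1/2}\sum_{k=1}^L\int_0^1
 \psi\Big(\frac{k-1+h(s)}L\Big)\,dW^1_{(k)}(s),
\]
with independent copies $W_{(k)}$ of $W$.

(a) Take $l$ orthonormal functions in $C_c^\infty(0,1)$ with disjoint supports,
bounded by $C\sqrt l$. The corresponding values of $E\abs{\xi_1}$ add up to
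$O(\sqrt l)$, because $W$ has integrable length. For large $l$, one of these
functions therefore has $E\abs{\xi_1}<\sqrt{2/\pi}$, the value for a standard
normal variable. With this $\psi$ and $L=1$, we have
$E|\int\psi_A\,d(\bar X^\cD-X)|\ge c$ under every coupling. The $n$ terms
of~\eqref{eq:bessel} with $L=1$ give $\mathcal W_\rho(n)^2\ge cn^{-1-2\rho}$.

(c) Take $\psi\ge0$, not identically zero. Cumulants add over independent
summands, so the $p$-th cumulant of $\xi_L$ is
\[
 \kappa_p(\xi_L)=L^{1-p/2}\Big(\kappa_p(W^1_1)\int\psi^p+O(1/L)\Big).
\]
Since $\kappa_1(W_1^1)=0$, all moments of $\xi_L$ are bounded in $L$. By
hypothesis $\kappa_{m+1}(W^1_1)\ne0$, whereas this cumulant vanishes for normal
variables. A cumulant is a polynomial in the moments. It is therefore Lipschitz
for the $L^2$ distance on any family of variables with bounded moments. Hence,
for $L\ge L_0$ and under every coupling,
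\[
 E\Big|\int\psi_A\,d(\bar X^\cD-X)\Big|^2\ge cL^{-(m-1)} .
\]
Summing~\eqref{eq:bessel} over the powers of two $L\in[L_0,n]$, we obtain
\[
 \mathcal W_\rho(n)^2\ge c\,n^{-1-2\rho}\sum_LL^{2\rho+2-m}
 \ge c\,\phi_\rho(1/n)^2 .
\]

(b) For $\norm w=m+1$ put
$c_w=E[S_{m+1}(W)_{0,1}^w]-E[S_{m+1}(B)^w_{0,1}]$. Let $v=(i_1,\dots,i_l)$ be
a longest such word with $c_v\ne0$. With the matrix units $\mathsf E_{a,b}$,
$0\le a,b\le l$, define the skew-symmetric matrices
\[
 \mathsf A_i=\sum_{a:\,i_a=i}(\mathsf E_{a-1,a}-\mathsf E_{a,a-1}),
 \qquad 0\le i\le d,
\]
and let $\mathsf A_w$ be their product along $w$. For $\abs w\le l$, the entry
$(0,l)$ of $\mathsf A_w$ is $1$ if $w=v$ and $0$ otherwise. Hence
$K=\sum_{\norm w=m+1}c_w\mathsf A_w\ne0$.

Consider $dX=\sum_iX\mathsf A_i\circ dB^i$, started at the identity matrix.
Both $X$ and $X^\cD$ remain orthogonal, so we may cut off the vector fields
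outside a compact set. Let $\Lambda=\mathsf A_0+\frac12\sum_{i\ge1}\mathsf
A_i^2$, so that $EX_t=e^{t\Lambda}$. Taylor expansion gives
\[
 \mathsf M_n:=EX^\cD_{1/n}=e^{\Lambda/n}+n^{-(m+1)/2}K+O(n^{-(m+2)/2}).
\]
Fix $s\in(0,1/2)$ and put $k=\lfloor ns\rfloor$. By telescoping,
\begin{equation}\label{eq:limit}
 n^{(m-1)/2}\big(\mathsf M_n^k-e^{k\Lambda/n}\big)\longrightarrow
 \int_0^se^{t\Lambda}Ke^{(s-t)\Lambda}\,dt,
\end{equation}
and we take $s$ so small that the limit is not zero. Choose
$\varphi\in C_c^\infty(0,1/2)$ such that
$\mathsf G=\int\varphi(t)e^{t\Lambda}dt$ is invertible, and put
$g_t=E[\bar X^\cD_t-X_t]$. From
$E\bar X^\cD_{t+k/n}=\mathsf M_n^kE\bar X^\cD_t$ we get
\[
 \big(\mathsf M_n^k-e^{k\Lambda/n}\big)\mathsf G
 =\int\varphi(t-k/n)\,g_t\,dt-\mathsf M_n^k\int\varphi(t)\,g_t\,dt .
\]
The matrix $\mathsf M_n$ is a contraction. After $r$ integrations by parts, the
right-hand side is therefore bounded by
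$C\norm g_{-\rho,2}\le C\mathcal W_\rho(n)$. Together with~\eqref{eq:limit},
this proves (b).
\end{proof}

\end{document}
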